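\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title[Heisenberg manifolds and shifted circles]{Omega results of the expected order for Heisenberg manifolds and shifted circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the remainder in Weyl's law for a rational Heisenberg manifold of dimension $2\ell+1$ is $\Omega_+\big(\lambda^{\ell-1/4}(\log\lambda)^{1/4}(\log\log\lambda)^{\vartheta}\big)$, where $\vartheta=(3\cdot2^{4/3}-7)/4=0.1398\ldots$. A probabilistic model suggests that both logarithmic exponents are best possible. Nowak obtained the factor $(\log\lambda)^{1/4}$ for even $\ell$, but only $(\log\log\lambda\,\log\log\log\lambda)^{1/4}$ for odd $\ell$, and in particular in dimension three. We also show that the conjecturally sharp omega result in the Gauss circle problem holds for circles with any rational centre. In both problems the coefficients of the Vorono\"i series change sign. We restore positivity by averaging over dilations, so that no linear independence of the frequencies is needed.
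\end{abstract}

\maketitle

\section{Introduction}

The error terms of many planar lattice point problems are described by trigonometric series of the shape
\begin{equation}\label{Series}
\sum_{n\geq1}a(n)\cos\big(2\pi t\sqrt n+\beta\big).
\end{equation}
The standard example is $P(x)=\sum_{0\leq n\leq x}r(n)-\pi x$, where $r(n)$ counts the representations of $n$ as a sum of two squares. Here $a(n)=r(n)n^{-3/4}$ is non-negative, and \eqref{Series} becomes large when many of the numbers $t\sqrt n$ are close to integers. In this way Hardy \cite{Har} deduced from Dirichlet's approximation theorem that $P(x)=\Omega_-\big((x\log x)^{1/4}\big)$. After improvements by Hafner \cite{Haf}, Soundararajan \cite{So} and others, Lamzouri \cite{La2} recently proved that
\begin{equation}\label{SharpCircle}
P(x)=\Omega_-\Big((x\log x)^{1/4}(\log_2x)^{\frac34(2^{1/3}-1)}\Big),
\end{equation}
which is conjectured to be the true maximal order. Throughout, $\log_k$ is the $k$-fold iterated logarithm and $e(x)=e^{2\pi ix}$. For positive $g$ we write $f=\Omega_+(g)$ if $\limsup f/g>0$, and $f=\Omega_-(g)$ if $-f=\Omega_+(g)$.

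Much less is known when the $a(n)$ change sign and have mean zero, since aligning all the frequencies then gains nothing. The usual substitute is a quantitative form of Kronecker's theorem, which requires lower bounds for linear forms in square roots. The classical bounds of this kind are doubly exponential in the number of terms, and the resulting omega estimates are smaller than any power of the logarithm (see for example \cite{CK}). We treat two such problems, and reach in each of them the order of magnitude that independent frequencies would give.

\subsection{Weyl's law for Heisenberg manifolds}

Let $\ell\geq1$, and let $H_\ell$ be the Heisenberg group, that is $\R^\ell\times\R^\ell\times\R$ with the law
$$(\mathbf x,\mathbf y,z)(\mathbf x',\mathbf y',z')=(\mathbf x+\mathbf x',\mathbf y+\mathbf y',z+z'+\mathbf x\cdot\mathbf y').$$
For positive integers $r_1\mid r_2\mid\cdots\mid r_\ell$ put $\Gamma=(r_1\Z\times\cdots\times r_\ell\Z)\times\Z^\ell\times\Z$. Up to automorphisms these are all the uniform lattices of $H_\ell$, by a theorem of Gordon and Wilson \cite{GW}. As in \cite{No1,No2}, a \emph{rational Heisenberg manifold} means the quotient $\mathcal H=\Gamma\backslash H_\ell$ with the left-invariant metric $\operatorname{diag}(I_{2\ell},2\pi)$. Let $N(\lambda)$ count the Laplace eigenvalues of $\mathcal H$ up to $\lambda$, with multiplicity, and set
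$$R(\lambda):=N(\lambda)-\frac{\operatorname{vol}(\mathcal H)}{(4\pi)^{\ell+1/2}\,\Gamma(\ell+3/2)}\,\lambda^{\ell+1/2}.$$

The study of $R(\lambda)$ goes back to Petridis and Toth \cite{PT} for $\ell=1$, and to Khosravi and Petridis \cite{KP} in general. It is conjectured that $R(\lambda)\ll\lambda^{\ell-1/4+\ep}$. Khosravi and Toth \cite{KT} showed that $\lambda^{\ell-1/4}$ is the order of $R(\lambda)$ in mean square, and Zhai \cite{Zh} proved that $R(\lambda)\ll\lambda^{\ell-77/416+\ep}$. In the other direction, Nowak \cite{No1,No2} established that
\begin{equation}\label{NowakBound}
R(\lambda)=\begin{cases}
\Omega_+\big(\lambda^{\ell-1/4}(\log\lambda)^{1/4}\big)&\text{if $\ell$ is even},\\
\Omega_+\big(\lambda^{\ell-1/4}(\log_2\lambda\,\log_3\lambda)^{1/4}\big)&\text{if $\ell$ is odd}.
\end{cases}
\end{equation}
The gap between the two cases comes from a factor $(-1)^{n\ell}$ in $a(n)$, which led him to use Dirichlet's theorem for even $\ell$ and Kronecker's theorem for odd $\ell$. He also pointed out \cite[Section 3, Remark 2]{No2} that analogues of the results of Hafner and Soundararajan appear very hard to obtain. Our first theorem closes the gap and gives such an analogue in every dimension.

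\begin{thm}\label{ThmHeis}
Let $\ell\geq1$. For every rational Heisenberg manifold of dimension $2\ell+1$ we have
$$R(\lambda)=\Omega_+\Big(\lambda^{\ell-1/4}(\log\lambda)^{1/4}(\log_2\lambda)^{\vartheta}\Big),\qquad\vartheta:=\frac{3\cdot2^{4/3}-7}{4}=0.1398\ldots.$$
\end{thm}

\subsection{Lattice points in shifted circles}

For $\alpha\in\R^2$ let
$$P_\alpha(x):=\#\{v\in\Z^2:|v-\alpha|^2\leq x\}-\pi x.$$
Bleher, Cheng, Dyson and Lebowitz \cite{BCDL} studied the limiting distribution of $x^{-1/4}P_\alpha(x)$. For rational $\alpha$ this is the circle problem with congruence conditions on both coordinates. The coefficients are now $n^{-3/4}\sum_{|v|^2=n}e(\alpha\cdot v)$, and their partial sums are bounded when $\alpha\notin\Z^2$. We know of no result of Hardy's strength in the literature for a general rational centre. We show that \eqref{SharpCircle} holds for all of them.

\begin{thm}\label{ThmCircle}
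For every $\alpha\in\Q^2$ we have
$$P_\alpha(x)=\Omega_-\Big((x\log x)^{1/4}(\log_2x)^{\frac34(2^{1/3}-1)}\Big).$$
\end{thm}

\begin{rem}
The following argument for optimality is heuristic, and is not used later. If the numbers $t\sqrt n$ modulo $1$, with $n$ squarefree, are modelled by independent random variables, then the maximum of \eqref{Series} over $t\leq X$ should be comparable to the sum of the $\log X$ largest values of $|a(n)|$ (see \cite{So,La2}). For a shifted circle $|a(n)|\leq r(n)n^{-3/4}$, so Theorem \ref{ThmCircle} should give the true order. For a Heisenberg manifold $|a(n)|\ll\Delta(n)n^{-3/4}$, where $\Delta$ is Hooley's function. The mean of $\Delta(n)^{4/3}$ over $n\leq x$ is $(\log x)^{4\vartheta/3+o(1)}$ (see \cite{HT}), which indicates that $\vartheta$ cannot be increased. We prove no upper bounds here, and our method does not reach the opposite signs or irrational centres.
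\end{rem}

\subsection{General trigonometric sums}

Let $\{a(n)\}_{n\geq1}$ be a real sequence, and put $a(x)=0$ when $x$ is not a positive integer. Fix $\beta\in[-\pi/4,\pi/4]$. For $V\geq1$ we consider the Fej\'er mean of \eqref{Series},
\begin{equation}\label{DefF}
F(t,V):=\sum_{n\leq V^2}a(n)\Big(1-\frac{\sqrt n}{V}\Big)\cos\big(2\pi t\sqrt n+\beta\big).
\end{equation}
We make two assumptions, the second of which replaces the positivity of the coefficients.

\smallskip
\noindent\textbf{Assumption 1}: We have $a(n)\ll n^{-2/3}$.

\smallskip
\noindent\textbf{Assumption 2}: There is a finite set of primes $\mathcal P$, and there are weights $c(m)\geq0$ supported on the positive integers with all their prime factors in $\mathcal P$, such that $\sum_mc(m)m^{1/200}<\infty$ and
$$b(x):=\sum_{m\geq1}c(m)\,a(mx)\geq0\qquad\text{for every rational }x>0.$$

Both theorems above follow from the next one.

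\begin{thm}\label{ThmMain}
Suppose that Assumptions 1 and 2 hold. There are constants $c_0,C_0>0$ with the following property. Let $X$ be large, and let $\M$ be a set of at most $(\log X)/1000$ positive integers with $\sum_{n\in\M}b(n)\geq C_0$. Then
$$\max_{X^{1/4}\leq t\leq X^2}F\big(t,X^{1/100}\big)\geq c_0\sum_{n\in\M}b(n).$$
\end{thm}

The closest earlier work is that of Lau and Tsang \cite{LT}, who extended Soundararajan's theorem to the mean square of $\zeta(1/2+it)$. They removed the factor $(-1)^n$ from the coefficients $(-1)^nd(n)n^{-3/4}$ by combining dilates of the sum. Their combination relies on the multiplicativity of $d(n)$, and their result does not specify a sign. We also use dilates, but only with non-negative weights, and we require an inequality rather than an identity. This preserves the sign and allows coefficients that are not multiplicative. The resonance step uses the one-sided Gamma kernel introduced by Lamzouri \cite{La2}.

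\section{The main ingredients and the deduction of Theorem \ref{ThmMain}}

In Sections 2--4, Assumptions 1 and 2 are in force, and implied constants may depend on $a$, $c$ and $\mathcal P$. We put
$$V=X^{1/100},\qquad N=X^{1/200}.$$
The proof has three steps. The first produces a measure under which no frequency has negative mean and the chosen frequencies have large mean. Let $\nu$ be the probability measure on $(0,\infty)$ given by
$$d\nu(t)=\frac1{\Gamma(1/4)}\Big(\frac tX\Big)^{1/4}e^{-t/X}\,\frac{dt}t.$$

\begin{pro}\label{ProMeasure}
Let $\M$ be a finite set of positive integers. There is a probability measure $\mu\leq2^{|\M|}\nu$ such that
$$\int\cos(2\pi\xi t+\beta)\,d\mu(t)\geq\begin{cases}0&\text{for all }\xi\in\R,\\1/6&\text{if }\xi=\sqrt n\text{ with }n\in\M.\end{cases}$$
\end{pro}

The second step makes the coefficients non-negative. Assumption 2 cannot be applied directly to $F(t,V)$, because the cutoff weights $n$ and $pn$ differently for $p\in\mathcal P$. We therefore use a cutoff that ignores these primes. Let $n^\flat$ be the largest divisor of $n$ having no prime factor in $\mathcal P$, and set
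$$F^\flat(t):=\sum_{n^\flat\leq N}a(n)\cos\big(2\pi t\sqrt n+\beta\big).$$
As $\mathcal P$ is finite, Assumption 1 gives
\begin{equation}\label{Trivial}
|F^\flat(t)|\leq\sum_{n^\flat\leq N}|a(n)|\ll N^{1/3}=X^{1/600}.
\end{equation}

\begin{lem}\label{LemDilate}
There is a set $\mathcal X$ of positive rationals, containing all the positive integers up to $N$, such that for all real $t$ we have
$$G(t):=\sum_{m\geq1}c(m)F^\flat\Big(\frac t{\sqrt m}\Big)=\sum_{x\in\mathcal X}b(x)\cos\big(2\pi t\sqrt x+\beta\big),$$
and $\sum_{x\in\mathcal X}b(x)<\infty$.
\end{lem}

The third step returns from $F^\flat$ to $F$. The density of $\mu$ with respect to $\nu$ will be at most a small power of $X$, so a mean value estimate with a power saving is enough. Long tails of sums over the zeros of $\zeta(s)$ are discarded in a similar way in \cite{La1}.

\begin{lem}\label{LemMean}
For all $T\geq X^{1/4}$ we have
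$$\frac1T\int_T^{2T}\big|F(t,V)-F^\flat(t)\big|\,dt\ll X^{-1/1200}.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Our assumptions give $b(n)\ll n^{-2/3}$, so the elements $n>N$ of $\M$ contribute $O(1)$ to $\sum_{n\in\M}b(n)$. Let $\mu$ be the measure of Proposition \ref{ProMeasure}. Since $b(x)\geq0$ for all $x$, Lemma \ref{LemDilate} yields
\begin{equation}\label{Lower}
\int G\,d\mu\geq\frac16\sum_{n\in\M}b(n)-O(1).
\end{equation}

We now bound the same integral from above in terms of
$$K:=\max\Big(0,\ \max_{X^{1/4}\leq t\leq X^2}F(t,V)\Big).$$
Note that $2^{|\M|}\leq X^{1/1200}$. Let $I=[X^{1/2},X^2]$. The complement of $I$ has $\nu$-measure $O(X^{-1/8})$, so by \eqref{Trivial} it contributes $O(1)$ to $\int F^\flat(t/\sqrt m)\,d\mu(t)$, uniformly in $m$. If $m\leq X^{1/2}$ and $t\in I$, then $t/\sqrt m\in[X^{1/4},X^2]$. Hence for such $m$
\begin{equation}\label{OneDilate}
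\int F^\flat\Big(\frac t{\sqrt m}\Big)d\mu(t)\leq K+X^{1/1200}\int_I\Big|F\Big(\frac t{\sqrt m},V\Big)-F^\flat\Big(\frac t{\sqrt m}\Big)\Big|\,d\nu(t)+O(1).
\end{equation}
Cover $I$ by the intervals $[T,2T]$ with $T=2^jX^{1/2}$ and $j\geq0$. On $[T,2T]$ the density of $\nu$ is $\ll T^{-1}(T/X)^{1/4}e^{-T/X}$, and the sum of $(T/X)^{1/4}e^{-T/X}$ over these $T$ is bounded. Applying Lemma \ref{LemMean} with $T/\sqrt m$ in place of $T$, we see that the right side of \eqref{OneDilate} is at most $K+O(1)$.

By \eqref{Trivial} and Assumption 2, the terms $m>X^{1/2}$ contribute $\ll X^{1/600-1/400}$ to $G(t)$. Therefore
$$\int G\,d\mu\leq K\sum_{m\geq1}c(m)+O(1).$$
If $C_0$ is large enough, comparison with \eqref{Lower} gives $K\gg\sum_{n\in\M}b(n)$. In particular $K>0$, so $K$ is the maximum in the theorem.
\end{proof}

\section{The resonating measure: Proof of Proposition \ref{ProMeasure}}

We follow the argument of \cite[Section 2]{La2}, with a Riesz product as the resonator.

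\begin{proof}[Proof of Proposition \ref{ProMeasure}]
For real $\xi$ we have
$$\varphi(\xi):=\int e(\xi t)\,d\nu(t)=(1-2\pi i\xi X)^{-1/4},$$
so that $|\arg\varphi(\xi)|\leq\pi/8$. Since $|\beta|\leq\pi/4$ and $\cos(3\pi/8)>1/3$, it follows that
$$\re\big(e^{i\beta}\varphi(\xi)\big)\geq\tfrac13|\varphi(\xi)|\geq\tfrac13\re\varphi(\xi)\geq0.$$
Call a function \emph{admissible} if it is real-valued and is a finite sum of exponentials $e(\xi t)$ with non-negative coefficients. Products of admissible functions are admissible. By linearity, every admissible $Q$ satisfies
\begin{equation}\label{Sector}
\int\cos(2\pi\xi t+\beta)Q(t)\,d\nu(t)\geq\frac13\int\cos(2\pi\xi t)Q(t)\,d\nu(t)\geq0\qquad(\xi\in\R).
\end{equation}
Taking $\xi=0$ shows in particular that $\int Q\,d\nu\geq0$.

We choose
$$Q(t):=\prod_{n\in\M}\big(1+\cos(2\pi t\sqrt n)\big),\qquad J:=\int Q\,d\nu,\qquad d\mu:=J^{-1}Q\,d\nu.$$
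Then $0\leq Q\leq2^{|\M|}$, and $J\geq1$ because $Q-1$ is admissible. Thus $\mu\leq2^{|\M|}\nu$, and the first inequality of the proposition follows from \eqref{Sector}.

Now let $n\in\M$, put $y=2\pi t\sqrt n$, and write $Q=(1+\cos y)Q_1$, where $Q_1$ is the product of the other factors. Then
$$Q\cos y=\tfrac12Q+\tfrac12(\cos y+\cos2y)Q_1.$$
The last term is admissible, so $\int Q\cos y\,d\nu\geq J/2$. Together with \eqref{Sector} this gives the second inequality.
\end{proof}

\section{Dilating and truncating the sum: Proofs of Lemmas \ref{LemDilate} and \ref{LemMean}}

\begin{proof}[Proof of Lemma \ref{LemDilate}]
By \eqref{Trivial} and Assumption 2, the double series
$$G(t)=\sum_{m^\flat=1}\ \sum_{n^\flat\leq N}c(m)a(n)\cos\big(2\pi t\sqrt{n/m}+\beta\big)$$
has absolutely summable coefficients. Let $\mathcal X$ be the set of fractions $n/m$ with $n^\flat\leq N$ and $m^\flat=1$, and group the terms according to $x=n/m$. If $x\in\mathcal X$, $m^\flat=1$ and $mx$ is an integer, then automatically $(mx)^\flat\leq N$, because multiplication by $m$ changes the exponents only at primes of $\mathcal P$. The total coefficient of $x$ is therefore the complete sum $\sum_mc(m)a(mx)=b(x)$.
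\end{proof}

\begin{proof}[Proof of Lemma \ref{LemMean}]
Recall that $V=N^2$. The terms $n>V^2$ contribute to $F^\flat(t)$ at most
$$\sum_{\substack{n^\flat\leq N\\n>V^2}}|a(n)|\ll\frac1V\sum_{n^\flat\leq N}n^{-1/6}\ll\frac{N^{5/6}}V\leq\frac1N.$$
Hence $F(t,V)-F^\flat(t)=D(t)+O(1/N)$, where
$$D(t)=\sum_{n\leq V^2}d_n\cos\big(2\pi t\sqrt n+\beta\big),$$
with $|d_n|\leq|a(n)|$ for all $n$, and $|d_n|=|a(n)|\sqrt n/V$ for $n\leq N$. By Assumption 1,
$$\sum_nd_n^2\ll\frac N{V^2}+N^{-1/3}\ll N^{-1/3},\qquad\sum_n|d_n|\ll V^{2/3}.$$
The numbers $\pm\sqrt n$ with $1\leq n\leq V^2$ are at least $1/(2V)$ apart. Expanding the square and integrating term by term, we obtain for $T\geq X^{1/4}$
$$\frac1T\int_T^{2T}D(t)^2\,dt\ll\sum_nd_n^2+\frac VT\Big(\sum_n|d_n|\Big)^2\ll N^{-1/3}+\frac{V^{7/3}}T\ll X^{-1/600}.$$
The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Heisenberg manifolds: Proof of Theorem \ref{ThmHeis}}

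Implied constants in this section may depend on the manifold. Let
$$K_V(u):=V\Big(\frac{\sin(\pi Vu)}{\pi Vu}\Big)^2$$
be the Fej\'er kernel, which is non-negative and has integral $1$ over $\R$. Put $W(u)=u^{1/2}(1-u)^{\ell-1}$ for $0<u<1$, and $W(u)=0$ for $u\geq1$. We define
$$\theta(n):=\sum_{hk=n}W\Big(\frac hk\Big),\qquad\tau(n):=\sum_{\substack{hk=n\\h\equiv k\ (\mathrm{mod}\ 2)}}(-1)^{h\ell}\,W\Big(\frac hk\Big),$$
where the sums run over ordered pairs of positive integers. Thus
\begin{equation}\label{Tau}
\tau(n)=\begin{cases}(-1)^\ell\theta(n)&\text{if $n$ is odd},\\0&\text{if }n\equiv2\pmod4,\\\theta(n/4)&\text{if }4\mid n.\end{cases}
\end{equation}
In this section $F$ is the sum \eqref{DefF} with $a(n)=\tau(n)n^{-3/4}$ and $\beta=-\pi/4$. Assumption 1 follows from the divisor bound. The link with the spectrum is the following inequality of Nowak.

\begin{lem}\label{LemNowak}
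Let $E(u)=2^{\ell-2}(\ell-1)!\,(r_1\cdots r_\ell)^{-1}R(2\pi u^2)$. For large real $V$ and all real $t\geq V^2$ we have
$$\int_{-1}^1K_V(u)\frac{E(t+u)}{(t+u)^{2\ell-1/2}}\,du\geq\frac1\pi F(t,V)-O(1).$$
\end{lem}

\begin{proof}
Formulas (5.2) and (5.6)--(5.8) of \cite{No2} are proved there for every $\ell\geq1$. We write $t$, $V$, $k$ for the quantities called $U$, $T$, $2k-h$ in that paper. These formulas then state that our integral is at least
$$\sum_{\substack{n=hk\leq V^2\\h\equiv k\ (\mathrm{mod}\ 2)}}\frac{(-1)^{h\ell}\,hW(h/k)}{n^{3/4}}\Big(1-\frac{\sqrt n}V\Big)\big(\alpha_h\sin y_n-\beta_h\cos y_n\big)-O(1),$$
where $y_n=2\pi t\sqrt n+\pi/4$, and $\alpha_h,\beta_h$ are the coefficients of Vaaler's polynomials of degree $\lfloor t\rfloor$. Only $h\leq V$ occurs, and in this range $\alpha_h=1/(\pi h)+O(1/t)$ and $\beta_h=O(1/t)$, by \cite[Lemma 1]{No2}. The terms $O(1/t)$ contribute
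$$\ll\frac1t\sum_{h\leq V}h^{3/4}\sum_{k>h}k^{-5/4}\ll\frac{V^{3/2}}t\ll1.$$
Since $\sin y_n=\cos(2\pi t\sqrt n-\pi/4)$, what remains is $F(t,V)/\pi$.
\end{proof}

For odd $\ell$ the coefficients are negative at the odd integers. We show that each of these is outweighed by the coefficients at $4n,8n,16n,\ldots$.

\begin{lem}\label{LemPositive}
Let $\rho=0.59$. Assumption 2 holds with $\mathcal P=\{2\}$ and $c(2^j)=(2^{3/4}\rho)^j$ for $j\geq0$. Moreover, $b(n)\geq\theta(n)n^{-3/4}/200$ for all odd $n$.
\end{lem}

\begin{proof}
We have $2^{3/4+1/200}\rho<0.996$, so the series in Assumption 2 converges. Clearly $b(x)=0$ unless $x=2^sn$ with $s\in\Z$ and $n$ an odd positive integer, and in that case
$$b(x)=x^{-3/4}\sum_{j\geq0}\rho^j\tau(2^{j+s}n).$$
If $s\geq1$, every term is non-negative by \eqref{Tau}. If $s\leq0$, then $b(x)=x^{-3/4}\rho^{-s}B(n)$, where
$$B(n):=\sum_{j\geq0}\rho^j\tau(2^jn)\geq-\theta(n)+\rho^2\sum_{j\geq0}\rho^j\theta(2^jn).$$
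It therefore suffices to prove that $B(n)\geq\theta(n)/200$.

Write each factorization of $2^jn$ as $(2^{j_1}h)(2^{j_2}k)$ with $hk=n$, and collect the terms with $j_1-j_2=d$. This gives
\begin{equation}\label{BandA}
B(n)\geq-\theta(n)+\frac{\rho^2}{1-\rho^2}A(n),\qquad A(n):=\sum_{hk=n}\ \sum_{d\in\Z}\rho^{|d|}\,W\Big(\frac{2^dh}k\Big).
\end{equation}
We claim that $A(n)\geq1.89\,\theta(n)$. All terms of $A(n)$ are non-negative. To each pair $(h,k)$ with $hk=n$ and $u:=h/k<1$ we shall assign terms of total size at least $1.89\,W(u)$, using no term twice. Put
$$\kappa=\frac{(\ell-1)u}{1-u},\qquad\sigma=\frac\rho{\sqrt2},$$
and note that $\sigma>0.417$ and $\sigma/(1-\sigma)>0.715$. For $d\geq1$, Bernoulli's inequality gives
$$\frac{W(2^{-d}u)}{W(u)}\geq2^{-d/2}\Big(1+\frac u{2(1-u)}\Big)^{\ell-1}\geq2^{-d/2}\Big(1+\frac\kappa2\Big).$$
Hence the terms of the pair $(h,k)$ with $d\leq0$ add up to at least
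$$\big(1+0.715(1+\kappa/2)\big)W(u).$$
This is enough when $\kappa\geq1/2$. When $\kappa<1/2$ it suffices to find one more term of size at least $\sigma W(u)$, because $1.715+0.417>1.89$. As $h$ and $k$ are odd, $u\neq1/2$. If $u<1/2$ we take the term $d=1$ of the same pair, for which
$$\frac{\rho W(2u)}{W(u)}=\sqrt2\,\rho\Big(1-\frac u{1-u}\Big)^{\ell-1}\geq\sqrt2\,\rho(1-\kappa)\geq\sigma.$$
If $u>1/2$, then $\kappa<1/2$ forces $\ell=1$. We then take the term $d=-1$ of the reversed pair $(k,h)$, which equals
$$\rho W\Big(\frac1{2u}\Big)=\sigma u^{-1/2}\geq\sigma W(u).$$
This proves the claim. Finally $\rho^2/(1-\rho^2)>0.533$ and $0.533\cdot1.89>1.007$, so \eqref{BandA} gives $B(n)\geq\theta(n)/200$.
\end{proof}

It remains to choose $\M$. The function $\theta$ is not multiplicative, so we count factorizations $n=hk$ in which both factors have a prescribed number of prime factors.

\begin{lem}\label{LemLarge}
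For large $M$ there is a set $\M$ of at most $M$ odd positive integers such that
$$\sum_{n\in\M}\frac{\theta(n)}{n^{3/4}}\gg M^{1/4}(\log M)^\vartheta.$$
\end{lem}

\begin{proof}
Let $\mathcal N_j$ be the set of odd positive integers with exactly $j$ prime factors, counted with multiplicity, and let $\mathcal N_j(x)$ be its counting function. The Sathe--Selberg theorem (see \cite[Section 7.4]{MV}, with the Euler factor at $2$ omitted) states that, uniformly for $1\leq j\leq2.9\log_2x$,
$$\mathcal N_j(x)=\Big(g\Big(\frac{j-1}{\log_2x}\Big)+o(1)\Big)\frac x{\log x}\,\frac{(\log_2x)^{j-1}}{(j-1)!},$$
where $g(w)=2^{-w}\Gamma(w+1)^{-1}\prod_{p>2}(1-w/p)^{-1}(1-1/p)^w$ is positive and continuous on $[0,3)$. Let $Y$ be large and $L=\log_2Y$. For $Y^{1/2}\leq x\leq Y^2$ and $L\leq j\leq2.6L$ it follows that
\begin{equation}\label{Sathe}
\mathcal N_j(2x)-\mathcal N_j(x)\sim\mathcal N_j(x)\asymp\frac x{\log Y}\,\frac{L^j}{j!}.
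\end{equation}

Put $z=2^{4/3}=2.519\ldots$, and let $\mathcal I$ be the set of integers $i$ with $|i-zL/2|\leq\sqrt L$. For $i,j\in\mathcal I$ set $H_{ij}=(Yz^{i+j})^{1/2}$, and consider the pairs
\begin{equation}\label{Pairs}
h\in\mathcal N_i\cap(H_{ij},2H_{ij}],\qquad k\in\mathcal N_j\cap(4H_{ij},8H_{ij}].
\end{equation}
Let $\M$ be the set of all the products $hk$ so obtained. Such a product lies in $\mathcal N_{i+j}$ and is at most $16Yz^{i+j}$. By \eqref{Sathe},
\begin{equation}\label{SizeM}
|\M|\leq\sum_{L\leq m\leq2.6L}\mathcal N_m(16Yz^m)\leq\frac{CY}{\log Y}\sum_{m\geq0}\frac{(zL)^m}{m!}=CY(\log Y)^{z-1}
\end{equation}
for some constant $C$.

Each pair \eqref{Pairs} has $1/8<h/k<1/2$, so it contributes $W(h/k)\gg1$ to $\theta(hk)$. A pair determines $i$ and $j$, so none is counted twice. Using \eqref{Sathe} and the identity $z^{1/4}=z/2$, we obtain
\begin{align*}
\sum_{n\in\M}\frac{\theta(n)}{n^{3/4}}&\gg\sum_{i,j\in\mathcal I}\frac{H_{ij}^{1/2}}{(\log Y)^2}\,\frac{L^{i+j}}{i!\,j!}\\
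&=\frac{Y^{1/4}}{(\log Y)^2}\Big(\sum_{i\in\mathcal I}\frac{(zL/2)^i}{i!}\Big)^2\gg Y^{1/4}(\log Y)^{z-2}.
\end{align*}
In the last step we used that each term of the inner sum is $\gg e^{zL/2}/\sqrt L$, by Stirling's formula. Choose $Y$ so that the right side of \eqref{SizeM} equals $M$. Since $z-2-(z-1)/4=\vartheta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHeis}]
Let $X$ be large, and take $\M$ from Lemma \ref{LemLarge} with $M=(\log X)/1000$. By Lemma \ref{LemPositive} and Theorem \ref{ThmMain}, there is $t\in[X^{1/4},X^2]$ such that
$$F(t,V)\gg(\log X)^{1/4}(\log_2X)^\vartheta,\qquad V=X^{1/100}.$$
Since $t\geq V^2$, Lemma \ref{LemNowak} applies. The kernel $K_V$ is non-negative and has mass at most $1$ on $[-1,1]$, so some $u\in[t-1,t+1]$ satisfies
$$R(2\pi u^2)\gg u^{2\ell-1/2}(\log X)^{1/4}(\log_2X)^\vartheta.$$
The number $\lambda=2\pi u^2$ tends to infinity with $X$, and $\log\lambda\asymp\log X$. This proves the theorem.
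\end{proof}

\section{Shifted circles: Proof of Theorem \ref{ThmCircle}}

We identify $\Z^2$ with $\Z[i]$ and write $\Nm v=|v|^2$. Fix an integer $q\geq2$ with $q\alpha\in\Z^2$. Then $\psi_\alpha(v):=e(\alpha\cdot v)$, where the dot is the scalar product of $\R^2$, is an additive character of $\Z[i]/(q)$. In this section $F$ is the sum \eqref{DefF} with
$$a(n)=n^{-3/4}\sum_{\Nm v=n}\psi_\alpha(v),\qquad\beta=\frac\pi4.$$
These coefficients are real, by the symmetry $v\mapsto-v$, and they satisfy Assumption 1.

\begin{lem}\label{LemPoisson}
For $t\geq2$ and $V\geq1$ we have
$$\int_{-1}^1K_V(u)\frac{P_\alpha\big((t+u)^2\big)}{(t+u)^{1/2}}\,du=-\frac1\pi F(t,V)+O(1).$$
\end{lem}

\begin{proof}
For $|u|\geq1$ both $K_V(u)$ and $K_V'(u)$ are $O(u^{-2})$, uniformly in $V\geq1$. Integrating by parts over this range, we obtain as in \cite{Haf}
\begin{equation}\label{Fejer}
\int_{-1}^1K_V(u)e(\xi u)\,du=\max\Big(0,1-\frac\xi V\Big)+O\Big(\frac1\xi\Big)\qquad(\xi>0).
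\end{equation}
The function
$$f(y):=\int_{-1}^1K_V(u)(t+u)^{-1/2}\,\mathbf 1_{|y|\leq t+u}\,du$$
is continuous and compactly supported on $\R^2$. The indicator of the disc $|y|\leq s$ has Fourier transform $sJ_1(2\pi s|v|)/|v|$ at $v\neq0$, and
$$J_1(w)=-\Big(\frac2{\pi w}\Big)^{1/2}\cos\Big(w+\frac\pi4\Big)+O(w^{-3/2})\qquad(w\geq1).$$
Together with \eqref{Fejer}, this gives for non-zero $v\in\Z^2$
$$\widehat f(v)=-\frac1{\pi|v|^{3/2}}\max\Big(0,1-\frac{|v|}V\Big)\cos\Big(2\pi t|v|+\frac\pi4\Big)+O\big(|v|^{-5/2}\big).$$
In particular $\sum_v|\widehat f(v)|<\infty$, so Poisson's formula holds pointwise. The integral in the lemma equals
$$\sum_{v\in\Z^2}f(v-\alpha)-\widehat f(0)=\sum_{v\neq0}\widehat f(v)e(-\alpha\cdot v),$$
and the result follows because $\sum_{v\neq0}|v|^{-5/2}$ converges.
\end{proof}

Let $\G(y)$ be the set of non-zero Gaussian integers all of whose prime factors have norm at most $y$. Positivity will come from the next lemma.

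\begin{lem}\label{LemGauss}
If $y$ is large enough in terms of $q$, then for every additive character $\psi$ of $\Z[i]/(q)$ we have
$$\Phi(\psi):=\sum_{\gamma\in\G(y)}\frac{\psi(\gamma)}{(\Nm\gamma)^{7/8}}\geq1.$$
\end{lem}

\begin{proof}
The series converges absolutely since only finitely many primes occur, and its sum is real since $\G(y)=-\G(y)$. Let $\pi_1,\dots,\pi_s$ generate the distinct prime ideals dividing $q$, and assume $y\geq q^2$. Every $\gamma\in\G(y)$ is uniquely of the form $\delta\gamma'$, where $\delta=\pi_1^{k_1}\cdots\pi_s^{k_s}$ and $\gamma'$ lies in the set $\G'$ of elements of $\G(y)$ coprime to $q$.

Let $U=(\Z[i]/(q))^\times$. For a character $\chi$ of $U$ put
$$L(\chi):=\sum_{\gamma'\in\G'}\chi(\gamma')(\Nm\gamma')^{-7/8}.$$
If $\chi(i)\neq1$ then $L(\chi)=0$. Otherwise $\chi$ is a function on ideals, and
$$L(\chi)=4\prod_{\Nm\mathfrak p\leq y,\ \mathfrak p\nmid q}\big(1-\chi(\mathfrak p)(\Nm\mathfrak p)^{-7/8}\big)^{-1}.$$
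For the principal character $\chi_0$ we have $L(\chi_0)\to\infty$ as $y\to\infty$. For $\chi\neq\chi_0$ with $\chi(i)=1$,
$$\frac{|L(\chi)|}{L(\chi_0)}\ll\exp\Big(-\sum_{\Nm\mathfrak p\leq y,\ \mathfrak p\nmid q}\frac{1-\re\chi(\mathfrak p)}{(\Nm\mathfrak p)^{7/8}}\Big)\longrightarrow0.$$
Here we used Dirichlet's theorem for $\Z[i]$: the sum of $1/\Nm\pi$ over the primes $\pi$ in any class of $U$ diverges. By orthogonality, each class of $U$ therefore carries a proportion $1/|U|+o(1)$ of the sum $L(\chi_0)$. As $\sum_\delta(\Nm\delta)^{-7/8}$ converges, we deduce that
\begin{equation}\label{Limit}
\lim_{y\to\infty}\frac{\Phi(\psi)}{L(\chi_0)}=\sum_\delta(\Nm\delta)^{-7/8}\,\frac1{|U|}\sum_{u\in U}\psi(\delta u).
\end{equation}

By the Chinese remainder theorem, $\psi$ is a product of characters $\psi_j$ modulo powers of the $\pi_j$, and the right side of \eqref{Limit} is a product of $s$ local factors. Write $p_j=\Nm\pi_j$, and let $f_j\geq0$ be the least integer such that $\psi_j$ is trivial on the multiples of $\pi_j^{f_j}$. Subtracting the sum over the non-units from the complete sum, we see that the mean of $\psi_j(\pi_j^ku)$ over the units $u$ is $1$ if $k\geq f_j$, is $-1/(p_j-1)$ if $k=f_j-1$, and is $0$ otherwise. Hence the $j$-th local factor is $(1-p_j^{-7/8})^{-1}$ when $f_j=0$, and is
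$$p_j^{-7(f_j-1)/8}\Big(\frac1{p_j^{7/8}-1}-\frac1{p_j-1}\Big)$$
when $f_j\geq1$. In both cases it is positive. Thus $\Phi(\psi)\to\infty$ as $y\to\infty$, and there are only finitely many $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCircle}]
Fix $y$ as in Lemma \ref{LemGauss} and write $\G=\G(y)$. Let $\mathcal P$ be the set of rational primes up to $y$, and put
$$c(m):=m^{-1/8}\,\#\{\gamma\in\G:\Nm\gamma=m\}.$$
The series $\sum_mc(m)m^{1/200}$ is a finite product of convergent geometric series. For rational $x>0$ we have
$$b(x)=x^{-3/4}\sum_{\gamma\in\G}(\Nm\gamma)^{-7/8}\sum_{\substack{v\in\Z[i]\\\Nm v=x\Nm\gamma}}\psi_\alpha(v),$$
and this double series converges absolutely. We group its terms according to $u=v/\gamma\in\Q(i)$, which has norm $x$. For each such $u$ fix a representation $u=w/d$ with $w,d\in\Z[i]$ coprime. Then $\gamma u\in\Z[i]$ exactly when $d\mid\gamma$. This forces $d\in\G$, and then $\gamma=d\gamma_1$ and $v=w\gamma_1$, where $\gamma_1$ runs over $\G$. Consequently
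$$b(x)=x^{-3/4}\sum_{\substack{u=w/d,\ \Nm u=x\\d\in\G}}(\Nm d)^{-7/8}\,\Phi(\psi_{\alpha,w}),$$
where $\psi_{\alpha,w}$ is the additive character $\gamma\mapsto\psi_\alpha(w\gamma)$ of $\Z[i]/(q)$. By Lemma \ref{LemGauss} every term is positive, so Assumption 2 holds. Keeping only the terms with $u\in\Z[i]$, we also get
\begin{equation}\label{bCircle}
b(n)\geq r(n)n^{-3/4}\qquad(n\geq1).
\end{equation}

By \cite[Proposition 3.3]{La2}, the sum of the $M$ largest terms of the sequence $r(n)n^{-3/4}$ is $\asymp M^{1/4}(\log M)^{\frac34(2^{1/3}-1)}$. Let $\M$ be the set of their indices, with $M=\lfloor(\log X)/1000\rfloor$. By \eqref{bCircle} and Theorem \ref{ThmMain}, for all large $X$ there is $t\in[X^{1/4},X^2]$ with
$$F\big(t,X^{1/100}\big)\gg(\log X)^{1/4}(\log_2X)^{\frac34(2^{1/3}-1)}.$$
By Lemma \ref{LemPoisson}, the same lower bound holds for $-u^{-1/2}P_\alpha(u^2)$ at some $u\in[t-1,t+1]$. Taking $x=u^2$, so that $\log x\asymp\log X$, completes the proof.
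\end{proof}

\end{document}
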